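\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\bR}{\mathbb R}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\HKE}{\mathrm{HKE}(\Psi)}
\newcommand{\PI}{\mathrm{PI}(\Psi)}
\newcommand{\CS}{\mathrm{CS}(\Psi)}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Reflected diffusion on uniform domains: a short proof]{A short proof of heat kernel estimates for reflected diffusion and of the extension property on uniform domains}
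\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murugan proved that sub-Gaussian heat kernel estimates pass from a symmetric diffusion to its reflection in any uniform domain, that such a domain has a scale-invariant extension operator, and that its boundary carries no energy. We give a short proof of these three theorems in their original generality. All of them come from one estimate for a Whitney cover that is stopped at a positive scale. The extension operator is a weak limit as this scale tends to zero, and the Poincar\'e inequality on the domain becomes a corollary of the extension. Beyond standard facts on doubling measures and Dirichlet forms, we use only the classical characterization of heat kernel estimates by the Poincar\'e and cutoff Sobolev inequalities.
\end{abstract}

\keywords{Reflected diffusion, uniform domain, sub-Gaussian estimate, extension operator, energy measure}
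\subjclass[2020]{31C25, 31E05, 35K08, 46E36, 60J60}

\maketitle

\section{Introduction}

Our aim is to give a short explanation of why a diffusion keeps its heat kernel estimates when it is reflected at the boundary of a uniform domain.

For Gaussian estimates this is due to Gyrya and Saloff-Coste \cite{GS}. Diffusions on fractals, beginning with the Sierpi\'nski gasket \cite{BP}, satisfy sub-Gaussian estimates, in which the time needed to cross a ball of radius $r$ is a more general function $\Psi(r)$. Such estimates are characterized by volume doubling, a Poincar\'e inequality and a cutoff Sobolev inequality \cite{BB,BBK,AB,GHL}. To treat a reflected diffusion one must verify these three conditions on the domain, and also show that the reflected Dirichlet form is regular.

Murugan \cite{Mur} did this for uniform domains, the class for which Jones \cite{Jon} proved his Sobolev extension theorem. Assuming sub-Gaussian estimates on the ambient space $X$, he showed the following for every uniform domain $U$.
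\begin{enumerate}[(i)]
\item Functions of finite energy on $U$ extend to $X$, with bounds that hold ball by ball (Theorem \ref{t:ext}).
\item The reflected diffusion on $\ol U$ satisfies the same estimates (Theorem \ref{t:hke}).
\item No energy measure charges $\partial U$ (Theorem \ref{t:bdry}).
\end{enumerate}
His proof builds a reflection map between Whitney covers of $U$ and of its exterior. It obtains the Poincar\'e inequality on $U$ from arbitrarily long chains of Whitney balls and a maximal function argument, and then proves a second such inequality for the extended function. Finally, a Korevaar--Schoen type description of the energy, derived from the heat kernel, controls the extension across $\partial U$.

Two other routes to (ii) have since appeared. Anttila \cite{An2} treats the larger class of inner uniform domains in geodesic spaces, by means of a new characterization of heat kernel estimates \cite{An1}. Eriksson-Bique \cite{EB} proved the resistance conjecture, which replaces the cutoff Sobolev inequality by a capacity bound. As Kajino had observed (see \cite[\S6.3]{Mur}), this bound passes easily to $U$. On that route, regularity and the Poincar\'e inequality on $U$ still need their own proofs.

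The argument below uses none of these tools. We take a single cover of $X$ by balls whose radii are proportional to the distance from the interface between $U$ and $X\setminus U$, except that they are not allowed to fall below a fixed multiple of $t>0$. On the balls well inside $U$ we keep the given function $f$. On the others we replace $f$ by its mean over a nearby piece of $U$. A partition of unity glues these into a function $T_tf$. The sum is locally finite \emph{even at $\partial U$}, so its energy can be computed one ball at a time, with chains of bounded length only. The resulting estimate (Proposition \ref{p:key}) does not depend on $t$. A weak limit as $t\downarrow0$ gives (i), and the same estimate near $\partial U$ gives (iii). For (ii), both functional inequalities are pulled back from $X$ through the extension.

Several ingredients are borrowed. Extending a function by interior averages on a Whitney cover goes back to Jones \cite{Jon}, and to Bj\"orn and Shanmugalingam \cite{BS} in metric spaces. A related construction drives \cite{EB}. Jones also used a boundary layer of cubes of one fixed size, in order to approximate by smooth functions. Combining partitions of unity with weak compactness is a standard device in analysis on metric spaces \cite{HKST}. The idea of deducing regularity and the cutoff Sobolev inequality from a scale-invariant extension is Murugan's. Our contribution is to perform the extension and the approximation in one step, so that no analysis at $\partial U$ and no prior Poincar\'e inequality on $U$ are needed.

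\begin{notation}
Balls $B(x,r)$ are open, $2B(x,r)=B(x,2r)$, and $B_G(x,r)=G\cap B(x,r)$. The mean of $f$ over $G$ is $f_G$. We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on the constants in the hypotheses and on fixed dilation factors, and $a\asymp b$ if also $b\lesssim a$. These constants never depend on a function, a point, a radius, or the parameter $t$. Identities between functions hold almost everywhere.
\end{notation}

\section{Framework and main results}

\subsection{Doubling measures and uniform domains}
Let $(X,d)$ be a metric space whose balls are relatively compact, and let $m$ be a Radon measure with full support. We call $m$ \emph{doubling} if $m(2B)\le Cm(B)$ for all balls $B$. We use two consequences without further comment. Balls of comparable radii, at a distance at most comparable to those radii, have comparable measures. Also, an $r/\kappa$-separated subset of a ball of radius $\kappa r$ has at most $C(\kappa)$ points.

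\begin{definition}
Let $A\ge1$. Let $U\subsetneq X$ be non-empty, open and connected, and put $\delta(x)=\dist(x,X\setminus U)$ for $x\in X$. We call $U$ an \emph{$A$-uniform domain} if any $y,z\in U$ are joined by a curve $\gamma\subset U$ with
\[
\diam\gamma\le A\,d(y,z),\qquad \delta(w)\ge A^{-1}\min\{d(w,y),d(w,z)\}\quad\text{for all }w\in\gamma .
\]
Such a $\gamma$ is a \emph{uniform curve}. It need not be rectifiable. We write $D=\diam U$.
\end{definition}

\subsection{Dirichlet forms and energy measures}
Let $(\sE,\sF)$ be a strongly local regular symmetric Dirichlet form on $L^2(X,m)$. The tuple $(X,d,m,\sE,\sF)$ is called a \emph{metric measure Dirichlet (MMD) space}. We abbreviate $\sE(u,u)$ to $\sE(u)$, give $\sF$ the norm $(\sE(u)+\|u\|_2^2)^{1/2}$, and denote a quasi-continuous version of $u\in\sF$ by $\wt u$. The \emph{energy measure} $\Gamma(u)=\Gamma(u,u)$ is defined for bounded $u\in\sF$ by
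\begin{equation}\label{e:gamma}
\int g\,d\Gamma(u)=\sE(u,ug)-\tfrac12\sE(u^2,g),\qquad g\in\sF\cap C_c(X),
\end{equation}
and for general $u$ by truncation. It charges no set of zero capacity and has the following standard properties \cite[\S3.2]{FOT}, \cite[\S4.3]{CF}.
\begin{enumerate}[(E1)]
\item $\Gamma(\cdot,\cdot)$ is bilinear, symmetric and non-negative, and $\Gamma(u)(X)=\sE(u)$.
\item If $u-v$ is constant on an open set, then $\Gamma(u)=\Gamma(v)$ on that set.
\item $\Gamma(\theta\circ u)\le\Gamma(u)$ if $\theta$ is $1$-Lipschitz and $\theta(0)=0$. Since $2(u\vee v)=u+v+|u-v|$, it follows that $\Gamma(u\vee v)\le\Gamma(u)+\Gamma(v)$.
\item For bounded $u,v$ we have the Leibniz rule $d\Gamma(uv,w)=\wt u\,d\Gamma(v,w)+\wt v\,d\Gamma(u,w)$. In particular $d\Gamma(uv)\le2\wt u^2d\Gamma(v)+2\wt v^2d\Gamma(u)$.
\item If $(u_n)$ is bounded in $\sF$ and $u_n\to u$ weakly in $L^2$, then $u\in\sF$ and $\Gamma(u)(G)\le\liminf_n\Gamma(u_n)(G)$ for every Borel set $G$.
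\end{enumerate}
For (E5), note that $u_n\to u$ weakly in the Hilbert space $\sF$. By (E1), $\Gamma(\cdot)(G)^{1/2}$ is a continuous seminorm on $\sF$, hence weakly lower semicontinuous.

For open $G$, let $\sF_\loc(G)$ consist of the functions on $G$ that agree with some element of $\sF$ on each relatively compact open subset of $G$. This space contains the constants. By (E2), each of its elements $u$ has an energy measure $\Gamma(u)$ on $G$. For $f\in\sF_\loc(U)$ we write $\Gamma_U(f)$ for this measure, extended by zero outside $U$. The \emph{reflected form} is
\[
\sE_U(f)=\Gamma_U(f)(U),\qquad \sF(U)=\{f\in\sF_\loc(U)\cap L^2(U,m):\sE_U(f)<\infty\}.
\]

\subsection{Sub-Gaussian heat kernel estimates}
A \emph{scale function} is an increasing homeomorphism $\Psi$ of $(0,\infty)$ such that, for some $C\ge1$ and $1<\beta_1\le\beta_2$,
\[
C^{-1}(R/r)^{\beta_1}\le\Psi(R)/\Psi(r)\le C(R/r)^{\beta_2},\qquad 0<r\le R.
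\]
Put $1/\Psi(\infty)=0$ and $\Phi(s)=\sup_{r>0}(s/r-1/\Psi(r))$.

\begin{definition}
An MMD space satisfies $\HKE$ if its semigroup has an integral kernel $p_t$ and there are $C,c_1,c_2,c_3,\eta>0$ such that, for all $t>0$ and almost all $x,y$,
\begin{align*}
p_t(x,y)&\le\frac{C}{m(B(x,\Psi^{-1}(t)))}\exp\Bigl(-c_1t\,\Phi\Bigl(c_2\frac{d(x,y)}t\Bigr)\Bigr),\\
p_t(x,y)&\ge\frac{c_3}{m(B(x,\Psi^{-1}(t)))}\qquad\text{if }d(x,y)\le\eta\Psi^{-1}(t).
\end{align*}
\end{definition}

\subsection{Main results}
For the rest of the paper, $(X,d,m,\sE,\sF)$ is an MMD space satisfying $\HKE$, the measure $m$ is doubling, and $U$ is an $A$-uniform domain, bounded or not. The next three statements are Theorems 2.7--2.9 of \cite{Mur}. There, \eqref{e:loc1} is stated only for some small $M$.

\begin{theorem}[Extension]\label{t:ext}
For each $M\ge1$ there are constants $C,K\ge1$ and a linear map $E:\sF(U)\to\sF$ such that, for all $f\in\sF(U)$ and $x\in\ol U$, we have $Ef=f$ on $U$ and
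\begin{align}
\Gamma(Ef)(B(x,r))&\le C\,\Gamma_U(f)(B_U(x,Kr)),&&0<r<MD,\label{e:loc1}\\
\int_{B(x,r)}(Ef)^2\,dm&\le C\int_{B_U(x,Kr)}f^2\,dm,&&r>0,\label{e:loc2}\\
\sE(Ef)&\le C\Bigl(\sE_U(f)+\frac1{\Psi(D)}\int_Uf^2\,dm\Bigr),\label{e:glob1}\\
\int_X(Ef)^2\,dm&\le C\int_Uf^2\,dm.\label{e:glob2}
\end{align}
\end{theorem}

\begin{theorem}[Reflected diffusion]\label{t:hke}
The form $(\sE_U,\sF(U))$ is a strongly local regular Dirichlet form on $L^2(\ol U,m)$, and $(\ol U,d,m,\sE_U,\sF(U))$ satisfies $\HKE$.
\end{theorem}

\begin{theorem}[Boundary energy]\label{t:bdry}
For every $f\in\sF$ we have $\Gamma(f)(\partial U)=0$.
\end{theorem}

\subsection{Outline}
The stopped Whitney cover is built in \S\ref{s:geom}. In \S\ref{s:char} we quote the characterization of $\HKE$ and construct a partition of unity. The main estimate and Theorems \ref{t:ext} and \ref{t:bdry} are proved in \S\ref{s:ext}, and Theorem \ref{t:hke} in \S\ref{s:hke}.

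\section{Uniform domains and a stopped Whitney cover}\label{s:geom}

\subsection{Interior balls}
The space $X$ is connected (see Theorem \ref{t:char}), so $D>0$. The following lemma is well known; compare \cite[Lemma 4.2]{BS}.

\begin{lemma}\label{l:cork}
If $x\in\ol U$ and $r\in(0,\infty)$ with $r\le D$, then some $y$ satisfies $d(x,y)<r/2$ and $\delta(y)\ge r/(6A)$. Moreover, $m(\partial U)=0$ and $m$ is doubling on $\ol U$.
\end{lemma}

\begin{proof}
Take $p\in B_U(x,r/4)$. Since $r\le D$, some $q\in U$ has $d(p,q)>r/3$. On a uniform curve from $p$ to $q$, choose $y$ with $d(p,y)=r/6$. Then $d(q,y)>r/6$, so $y$ has the required properties.

As $B(y,r/(6A))\subset B_U(x,r)$, we get $m(B_U(x,r))\gtrsim m(B(x,2r))$. This gives doubling on $\ol U$ for $r\le D$, and larger balls equal $\ol U$. It also shows that $\partial U$ contains none of its density points. Hence $m(\partial U)=0$ by Lebesgue's differentiation theorem \cite[Theorem 1.8]{Hei}.
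\end{proof}

For $x\in X$, $r>0$ and $\kappa\ge1$, define
\[
W_\kappa(x,r)=\{z\in B(x,\kappa r):\delta(z)>r/\kappa\}.
\]
This is a relatively compact open subset of $U$, possibly empty, and it increases with $\kappa$.

\subsection{The cover}
Fix a finite $t$ with $0<t\le D$. The function
\[
\rho(x)=\max\{t,\ \delta(x),\ \dist(x,U)\}
\]
is $1$-Lipschitz on $X$. Choose a maximal set of points $x_i\in X$ subject to
\[
d(x_i,x_j)\ge\min\{r_i,r_j\}\quad(i\ne j),\qquad\text{where }r_i=\rho(x_i)/10 .
\]
Put $B_i=B(x_i,r_i)$, and write $j\sim i$ if $2B_j\cap2B_i\ne\emptyset$. In particular $i\sim i$.

\begin{lemma}\label{l:cover}
\begin{enumerate}[(a)]
\item $8r_i<\rho<12r_i$ on $2B_i$. If $j\sim i$, then $\frac23r_i\le r_j\le\frac32r_i$ and $d(x_i,x_j)<5r_i$. The number of $j\sim i$ is $\lesssim1$.
\item The balls $B_i$ cover $X$, and the family $\{2B_i\}$ is locally finite.
\item For each $\kappa\ge1$, no point lies in more than $C(\kappa)$ of the sets $W_\kappa(x_i,r_i)$.
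\end{enumerate}
\end{lemma}

\begin{proof}
(a) The bounds on $\rho$ hold because $\rho$ is $1$-Lipschitz. Applying them at a point of $2B_i\cap2B_j$ compares the radii, and then $d(x_i,x_j)<2r_i+2r_j\le5r_i$. The points $x_j$ with $j\sim i$ are therefore $\frac23r_i$-separated in $B(x_i,5r_i)$.

(b) A point outside every $B_i$ could be added to the set, contrary to maximality. By (a), the balls $2B_i$ meeting a given bounded set have bounded radii. Their centers thus form a bounded $t/10$-separated set, which is finite.

(c) If $z\in W_\kappa(x_i,r_i)$, then $r_i/\kappa<\delta(z)\le\delta(x_i)+\kappa r_i\le(10+\kappa)r_i$. The centers in question are therefore $\delta(z)/(10+\kappa)$-separated in $B(z,\kappa^2\delta(z))$.
\end{proof}

Fix $M\ge1$ as in Theorem \ref{t:ext}, and set $\lambda=36AM$ and $\Lambda=8A\lambda$. Define
\[
W_i=W_\lambda(x_i,r_i),\qquad W_i'=W_{2\lambda}(x_i,r_i),\qquad W_i^*=W_\Lambda(x_i,r_i).
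\]
By Lemma \ref{l:cover}(a),
\begin{equation}\label{e:nest}
W_j\subset W_i'\subset W_i^*\qquad\text{whenever }j\sim i.
\end{equation}
Call an index $i$ \emph{interior} if $\delta(x_i)\ge t$, \emph{remote} if $\dist(x_i,U)>3MD$, and \emph{reflected} otherwise. There are no remote indices if $U$ is unbounded.

\begin{lemma}\label{l:fat}
If $i$ is interior, then $\ol{2B_i}\subset U$ and $2B_i\subset W_i$. If $i$ is reflected, then $m(W_i)\gtrsim m(2B_i)$.
\end{lemma}

\begin{proof}
In the first case $\delta(x_i)=10r_i$, so $\delta\ge8r_i$ on $\ol{2B_i}$. In the second case $10r_i\le3MD$, and some $x\in\ol U$ has $d(x,x_i)\le10r_i$. Lemma \ref{l:cork}, with radius $r_i/(3M)$, gives $y$ with $d(y,x_i)<11r_i$ and $\delta(y)\ge2r_i/\lambda$. Then $B(y,r_i/\lambda)\subset W_i$, and doubling finishes the proof.
\end{proof}

\section{Functional inequalities and a partition of unity}\label{s:char}

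\subsection{Characterization of the heat kernel estimates}
We use the abbreviation
\[
N_r(u;G)=\Gamma(u)(G)+\frac1{\Psi(r)}\int_Gu^2\,dm .
\]
A \emph{cutoff function} for open sets $G_1\subset G_2$ is a $\phi\in\sF$ with $0\le\phi\le1$ that equals $1$ near $\ol{G_1}$ and has $\supp\phi\subset G_2$.

\begin{definition}
The \emph{Poincar\'e inequality} $\PI$ holds if there are $C,A_P\ge1$ such that, for all $x\in X$, $r>0$ and $u\in\sF$,
\[
\int_{B(x,r)}(u-u_{B(x,r)})^2\,dm\le C\,\Psi(r)\,\Gamma(u)(B(x,A_Pr)).
\]
The \emph{cutoff Sobolev inequality} $\CS$ holds if there is $C$ such that, for all $x\in X$ and $R,r>0$, some cutoff function $\phi$ for $B(x,R)\subset B(x,R+r)$ satisfies
\[
\int_X\wt u^2\,d\Gamma(\phi)\le C\,N_r\bigl(u;B(x,R+r)\setminus B(x,R)\bigr)\qquad\text{for all }u\in\sF.
\]
\end{definition}

\begin{theorem}[\cite{BB,BBK,AB,GHL}]\label{t:char}
An MMD space with a doubling measure satisfies $\HKE$ if and only if it is connected and satisfies $\PI$ and $\CS$.
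\end{theorem}

This is the same characterization on which \cite{Mur} rests. See \cite[Theorem 1.2]{GHL} for unbounded spaces, and \cite[Remark 2.9]{KM20} and \cite[Theorem 4.5]{KM23} for the bounded case. In these references the energy term in $\CS$ is usually written $\frac18\int\wt\phi^2\,d\Gamma(u)$. The two versions are equivalent by \cite[Lemma 5.1]{AB}.

\subsection{Cutoff functions as multipliers}
For each ball $B=B(x,r)$, fix a cutoff function $\phi_B$ for $B\subset2B$ given by $\CS$ with $R=r$.

\begin{lemma}\label{l:mult}
\begin{enumerate}[(a)]
\item If $B=B(x,r)$, $\ol{2B}\subset G$ and $u\in\sF_\loc(G)$, then $\phi_Bu\in\sF$ and $N_r(\phi_Bu;X)\lesssim N_r(u;2B)$.
\item If $u\in\sF_\loc(X)\cap L^2(X,m)$ and $\Gamma(u)(X)<\infty$, then $u\in\sF$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Only the values of $u$ on $2B$ matter, so we may assume $u\in\sF$. For bounded $u$, (E2), (E4) and $\CS$ give
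\[
\sE(\phi_Bu)=\Gamma(\phi_Bu)(2B)\le2\Gamma(u)(2B)+2\int\wt u^2\,d\Gamma(\phi_B)\lesssim N_r(u;2B).
\]
The $L^2$ bound is clear. For general $u$, truncate and use (E3) and (E5).

(b) Fix $o\in X$. By (a), the functions $\phi_{B(o,n)}u$, $n\ge1$, are bounded in $\sF$. They converge to $u$ in $L^2$, so (E5) applies.
\end{proof}

Number the balls $B_i$ by positive integers and put
\[
\psi_i=\phi_{B_i}\prod_{j<i}(1-\phi_{B_j}).
\]
Then $\psi_i\ge0$, and $\psi_i$ vanishes outside $2B_i$. Also $\sum_i\psi_i=1$, because $\sum_{i\le n}\psi_i=1-\prod_{j\le n}(1-\phi_{B_j})$ and the $B_j$ cover $X$. Only the boundedly many factors with $j\sim i$ affect $\psi_i$, and these have $r_j\asymp r_i$. Applying Lemma \ref{l:mult}(a) once for each factor, we obtain
\begin{equation}\label{e:psi}
\psi_iu\in\sF,\qquad\sE(\psi_iu)\lesssim N_{r_i}(u;2B_i)\qquad\text{if }u\in\sF_\loc(G)\text{ and }\ol{2B_i}\subset G.
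\end{equation}

\section{The extension operator}\label{s:ext}

\subsection{A Poincar\'e inequality away from the boundary}
The next lemma involves a single scale, so its proof needs only a bounded number of balls.

\begin{lemma}\label{l:core}
Let $\kappa\ge1$. For all $x\in X$, $r>0$ and $f\in\sF(U)$ there is $c\in\bR$ with
\[
\int_{W_\kappa(x,r)}(f-c)^2\,dm\le C(\kappa)\,\Psi(r)\,\Gamma_U(f)\bigl(W_{4A\kappa}(x,r)\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $W=W_\kappa(x,r)$ is non-empty. Join one point of $W$ to each point of $W$ by a uniform curve, and let $S$ be the union of these curves. Then $S$ is connected and $W\subset S\subset B(x,3A\kappa r)$. Moreover $\delta\ge r/(2A\kappa)$ on $S$. Indeed, within distance $r/(2\kappa)$ of an endpoint this holds because $\delta$ is $1$-Lipschitz, and elsewhere on a curve it holds by uniformity.

Let $s=r/(8AA_P\kappa)$ and let $P$ be a maximal $s$-separated subset of $S$, so that $\#P\lesssim1$. For $p\in P$ we have $B(p,2A_Ps)\subset W_{4A\kappa}(x,r)$, and on the latter set $f$ agrees with an element of $\sF$. With $c_p=f_{B(p,2s)}$, the inequality $\PI$ gives
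\[
\int_{B(p,2s)}(f-c_p)^2\,dm\lesssim H:=\Psi(r)\,\Gamma_U(f)\bigl(W_{4A\kappa}(x,r)\bigr).
\]
If $B(p,s)$ meets $B(q,s)$, then $B(p,2s)\cap B(q,2s)$ contains a ball of radius $s$, whence $m(B(x,r))(c_p-c_q)^2\lesssim H$. The balls $B(p,s)$ cover the connected set $S$, so any two points of $P$ are linked by at most $\#P$ such steps. The last bound therefore holds for all $p,q\in P$. Take $c=c_q$ for any one $q$, and sum over the balls $B(p,s)$.
\end{proof}

\subsection{The main estimate}
For $f\in L^2(U,m)$ define
\[
T_tf=\sum_i\psi_if_i,\qquad
f_i=\begin{cases}f&\text{if $i$ is interior},\\
f_{W_i}&\text{if $i$ is reflected},\\
0&\text{if $i$ is remote}.\end{cases}
\]
The map $T_t$ is linear. If $z\in2B_i$ and $\delta(z)>2t$, then $8r_i<\rho(z)=\delta(z)$, so $\delta(x_i)>\frac34\delta(z)>t$ and $i$ is interior. Hence
\begin{equation}\label{e:agree}
T_tf=f\qquad\text{on }\{\delta>2t\}.
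\end{equation}
Set $\epsilon_i=1$ if some $j\sim i$ is remote, and $\epsilon_i=0$ otherwise.

\begin{proposition}\label{p:key}
For $f\in L^2(U,m)$ and every $i$,
\begin{equation}\label{e:key0}
\int_{B_i}(T_tf)^2\,dm\lesssim\int_{W_i^*}f^2\,dm.
\end{equation}
If $f\in\sF(U)$, then $T_tf\in\sF_\loc(X)$ and
\begin{equation}\label{e:key1}
\Gamma(T_tf)(B_i)\lesssim\Gamma_U(f)(W_i^*)+\frac{\epsilon_i}{\Psi(D)}\int_{W_i^*}f^2\,dm.
\end{equation}
\end{proposition}

\begin{proof}
Let $c\in\bR$, with $c=0$ if $\epsilon_i=1$. By Lemma \ref{l:fat}, Jensen's inequality and \eqref{e:nest},
\begin{equation}\label{e:jensen}
\int_{2B_j}(f_j-c)^2\,dm\lesssim\int_{W_i'}(f-c)^2\,dm\qquad\text{for all }j\sim i.
\end{equation}
Since the $\psi_j$ sum to $1$,
\begin{equation}\label{e:local}
T_tf-c=\sum_{j\sim i}\psi_j(f_j-c)\qquad\text{on }B_i,
\end{equation}
and this sum has boundedly many terms. Taking $c=0$ gives \eqref{e:key0}.

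Now let $f\in\sF(U)$. By \eqref{e:psi}, $T_tf$ is a locally finite sum of elements of $\sF$, so it belongs to $\sF_\loc(X)$. For $j\sim i$ we have $\Gamma(f_j)(2B_j)\le\Gamma_U(f)(W_i')$, because either $f_j$ is constant, or $f_j=f$ and $2B_j\subset W_i'$. Thus \eqref{e:local}, (E2), \eqref{e:psi} and \eqref{e:jensen} yield
\[
\Gamma(T_tf)(B_i)\lesssim\sum_{j\sim i}N_{r_j}(f_j-c;2B_j)
\lesssim\Gamma_U(f)(W_i')+\frac1{\Psi(r_i)}\int_{W_i'}(f-c)^2\,dm.
\]
If $\epsilon_i=0$, choose $c$ by Lemma \ref{l:core} with $\kappa=2\lambda$. The last term is then $\lesssim\Gamma_U(f)(W_i^*)$. If $\epsilon_i=1$, then $c=0$, and a remote $j\sim i$ gives $r_i\ge\frac23r_j>D/5$. In both cases \eqref{e:key1} follows.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{t:ext}]
The $B_i$ cover $X$, and the $W_i^*$ have bounded overlap by Lemma \ref{l:cover}(c). Summing Proposition \ref{p:key} over all $i$, we get
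\begin{equation}\label{e:unif}
\int_X(T_tf)^2\,dm\lesssim\int_Uf^2\,dm,\qquad
\Gamma(T_tf)(X)\lesssim\sE_U(f)+\frac1{\Psi(D)}\int_Uf^2\,dm,
\end{equation}
for $f\in L^2(U,m)$ and $f\in\sF(U)$ respectively. By Lemma \ref{l:mult}(b), for each $f\in\sF(U)$ the functions $T_tf$ form a bounded family in $\sF$.

The operators $T_t:L^2(U,m)\to L^2(X,m)$ are uniformly bounded and both spaces are separable. A diagonal argument gives $t_n\downarrow0$ and a linear operator $E$ such that $T_{t_n}f\to Ef$ weakly in $L^2$ for every $f$. By \eqref{e:agree}, $Ef=f$ on $U$. By \eqref{e:unif} and (E5), $E$ maps $\sF(U)$ into $\sF$ and satisfies \eqref{e:glob1} and \eqref{e:glob2}.

It remains to prove the local bounds, which we do with $K=\Lambda$. Let $x\in\ol U$ and $r>0$. If $\delta(x)\ge r$, then $B(x,r)\subset U$ and both bounds follow from $Ef=f$ on $U$. Suppose that $\delta(x)<r$, and let $t\le r$. Then $\rho<2r$ on $B(x,r)$. So if $B_i$ meets $B(x,r)$, Lemma \ref{l:cover}(a) gives $r_i<r/4$, and hence
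\[
W_i^*\subset B_U(x,\Lambda r),\qquad d(x,x_j)<r+6r_i<3r\quad\text{for all }j\sim i.
\]
In particular $\epsilon_i=0$ when $r<MD$. Summing Proposition \ref{p:key} over these $i$ gives \eqref{e:loc1} and \eqref{e:loc2} with $T_t$ in place of $E$. Both inequalities pass to the weak limit, the first by (E5).
\end{proof}

\subsection{Energy on the boundary}

\begin{proof}[Proof of Theorem \ref{t:bdry}]
By regularity and (E1), we may assume $f\in\sF\cap C_c(X)$. Write $T_tf$ for $T_t(f|_U)$, and let $G_t$ be the union of the balls $B_i$ that meet $\partial U$. Since $\rho=t$ on $\partial U$, each such ball has $r_i<t/8$. Consequently $\epsilon_i=0$, and $W_i^*\subset B(z,\Lambda t)$ for every $z\in B_i$. Summing \eqref{e:key1} over these balls gives
\begin{equation}\label{e:layer}
\Gamma(T_tf)(\partial U)\lesssim\Gamma(f)(\{0<\delta<\Lambda t\})\longrightarrow0\qquad\text{as }t\downarrow0.
\end{equation}
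For $z\in G_t$, the value $T_tf(z)$ is a convex combination of $f(z)$ and means of $f$ over subsets of $B(z,\Lambda t)$. Thus $|T_tf-f|\le\omega_t$ on $G_t$, where
\[
\omega_t=\sup\{|f(y)-f(z)|:d(y,z)<\Lambda t\}\longrightarrow0.
\]
Put $h_t=(-\omega_t)\vee\bigl((T_tf-f)\wedge\omega_t\bigr)$. By \eqref{e:unif} and (E3), these functions are bounded in $\sF$. They tend to $0$ in $L^\infty$, hence weakly in $L^2$. Also $f+h_t=T_tf$ on the open set $G_t\supset\partial U$. By (E5), (E2) and \eqref{e:layer},
\[
\Gamma(f)(\partial U)\le\liminf_{t\downarrow0}\Gamma(f+h_t)(\partial U)=\liminf_{t\downarrow0}\Gamma(T_tf)(\partial U)=0.\qedhere
\]
\end{proof}

\section{Heat kernel estimates for the reflected diffusion}\label{s:hke}

\subsection{Proof of Theorem \ref{t:hke}}
Write $Y=\ol U$. This space is connected and its balls are relatively compact. By Lemma \ref{l:cork}, $m$ is doubling on $Y$ and $L^2(Y,m)=L^2(U,m)$. In view of Theorem \ref{t:char}, it suffices to show that $(Y,d,m,\sE_U,\sF(U))$ is an MMD space satisfying $\PI$ and $\CS$. Let $E$ and $K$ be given by Theorem \ref{t:ext} with $M=3A_P$.

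\medskip\noindent\textbf{Step 1: regularity.}
We argue as in \cite[Lemma 4.2]{Mur}. Restriction is a bounded map $\sF\to\sF(U)$ with bounded right inverse $E$. Hence $\sF(U)$ is complete, and the restrictions of functions in $\sF\cap C_c(X)$ are dense in it. These restrictions are also uniformly dense in $C_c(Y)$, by Tietze's theorem. The Markov property and strong locality follow from (E3) and (E2). So we have an MMD space.

The Leibniz rule on $U$ shows that $\Gamma_U(f)$ satisfies \eqref{e:gamma} for the form $\sE_U$ when $f$ is bounded. By truncation, $\Gamma_U(f)$ is the energy measure of every $f\in\sF(U)$. Finally, restricting test functions shows that, for open $G\subset X$, the capacity of $G\cap Y$ for $\sE_U$ is at most the capacity of $G$ for $\sE$. Therefore $\wt{Ef}|_Y$ is a quasi-continuous version of $f$ for $\sE_U$. We denote it by $\wt f$.

\medskip\noindent\textbf{Step 2: the Poincar\'e inequality.}
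Let $f\in\sF(U)$, $x\in Y$ and $r\le2D$, and put $B=B(x,r)$. By $\PI$ on $X$ and \eqref{e:loc1},
\begin{align*}
\int_{B\cap Y}(f-f_{B\cap Y})^2\,dm&\le\int_B\bigl(Ef-(Ef)_B\bigr)^2\,dm\\
&\lesssim\Psi(r)\,\Gamma(Ef)(B(x,A_Pr))\lesssim\Psi(r)\,\Gamma_U(f)(B_Y(x,KA_Pr)).
\end{align*}
For $r>2D$ we have $B_Y(x,r)=B_Y(x,2D)$, so the inequality persists.

\medskip\noindent\textbf{Step 3: the cutoff Sobolev inequality.}
Let $x\in Y$ and $R,r>0$. If $r>D$, then $B_Y(x,R+r)=Y$ is compact, and the cutoff function $\phi=1$ works. Suppose $r\le D$. As in \cite[Proposition 5.11]{BM} and \cite[Lemma 6.2]{Mur}, we take a maximum of small cutoff functions.

Let $s=r/(8K)$, and let $P$ be a maximal $s$-separated subset of $B_Y(x,R+r/2)$. It is finite. Put
\[
\phi_p=\phi_{B(p,s)},\qquad\phi=\max_{p\in P}\phi_p\in\sF.
\]
Then $\phi=1$ on $B_Y(x,R+r/2)$ and $\supp\phi\subset B(x,R+r)$. So $\phi|_Y$ is a cutoff function for $B_Y(x,R)\subset B_Y(x,R+r)$.

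Let $P'=\{p\in P:d(x,p)\ge R+r/2-2s\}$. The measure $\Gamma_U(\phi)$ vanishes on $B(x,R+r/2)$, and this ball carries $\Gamma(\phi_p)$ for every $p\in P\setminus P'$. Hence (E3) gives $\Gamma_U(\phi)\le\sum_{p\in P'}\Gamma(\phi_p)$. For $p\in P'$, the balls $B(p,2Ks)=B(p,r/4)$ lie in $B(x,R+r)\setminus B(x,R)$, and they have bounded overlap. By $\CS$ on $X$, \eqref{e:loc1} and \eqref{e:loc2}, every $f\in\sF(U)$ satisfies
\begin{align*}
\int_Y\wt f^2\,d\Gamma_U(\phi)&\le\sum_{p\in P'}\int_X(\wt{Ef})^2\,d\Gamma(\phi_p)\lesssim\sum_{p\in P'}N_s\bigl(Ef;B(p,2s)\bigr)\\
&\lesssim\sum_{p\in P'}N_s\bigl(f;B_U(p,2Ks)\bigr)\lesssim N_r\bigl(f;B_U(x,R+r)\setminus B_U(x,R)\bigr).
\end{align*}
This is $\CS$ on $Y$, and the proof is complete.\qed

\subsection{Concluding remarks}
The heat kernel enters only through Theorem \ref{t:char}, and uniform curves only through Lemmas \ref{l:cork} and \ref{l:core}. The method does not reach inner uniform domains such as the slit disc, since these need not admit an extension operator. For that case we refer to \cite{An2}.

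\end{document}
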